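\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\widetilde{\nabla}}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{alglem}{Algebraic Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[The extension theorem in codimension four]{A short proof of the extension theorem for real K\"ahler submanifolds in codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short and self-contained proof of the theorem of Yan and Zheng on real K\"ahler submanifolds of codimension $4$ and rank at least $5$. On each component of an open dense subset, such a submanifold is a holomorphic hypersurface of a real K\"ahler submanifold of codimension $2$, and the latter can be taken minimal if the former is. The proof consists of one lemma on flat bilinear forms, applied twice, and a dimension count.
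\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Nash \cite{Nash}, every Riemannian manifold can be realized as a submanifold of a Euclidean space. For a K\"ahler manifold one would prefer a holomorphic realization, but Calabi \cite{Calabi} showed that this is rarely available. One is thus led to study isometric embeddings $f:M^n\to\R^{2n+p}$ of K\"ahler manifolds of complex dimension $n$, with no holomorphicity required. These are the {\em real K\"ahler submanifolds} of codimension $p$.

In low codimension they are governed by their rank. Let $\Delta$ be the kernel of the second fundamental form $\alpha$ of $f$. The {\em rank} of $f$ at a point is
\[
r=n-\dim_{\C}(\Delta\cap J\Delta).
\]
For hypersurfaces one has $r\leq 1$. In codimension two, Dajczer \cite{D} proved that $r>2$ forces $f$ to be locally holomorphic. In codimension three, Dajczer and Gromoll \cite{DG} found that when $r>3$, the submanifold is generically a holomorphic hypersurface of a real K\"ahler hypersurface. (Both papers state their hypotheses in terms of $\dim\Delta$; the formulation by the rank comes from \cite{YZ}.)

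A {\em K\"ahler extension} of $f$ over an open set $U\subseteq M$ will mean a real K\"ahler submanifold $h:Q^{n+1}\to\R^{2n+p}$ together with a holomorphic embedding $\sigma:U\to Q$ such that $f|_U=h\circ\sigma$. Our purpose is to give a simpler proof of the following result of Yan and Zheng \cite{YZ}.

\begin{mainthm}
Suppose that the real K\"ahler submanifold $f:M^n\to\R^{2n+4}$ has rank $r>4$ at every point. Then $f$ has a K\"ahler extension $h:Q^{n+1}\to\R^{2n+4}$ over each connected component of some open dense subset of $M$. If $f$ is minimal, then these extensions can be chosen minimal.
\end{mainthm}

The proof in \cite{YZ} puts $\alpha$ into normal forms, using results of \cite{FHZ}. It then solves the Codazzi equations for a ruling of $Q$, once in the non-minimal case and again in several minimal cases. A second proof was given by Chion and Dajczer \cite{CD1}, who also pointed out and repaired an inaccuracy in \cite{YZ} concerning vanishing shape operators. Their proof is the closest to ours. Starting from a nullity estimate quoted from earlier work, they construct a holomorphic foliation of $M$, show that a normal plane bundle is parallel along it, and obtain the ruling from the second fundamental forms of the leaves. They also prove a uniqueness statement for the extension, which we do not address. For the conjecture of \cite{YZ} in higher codimension, see \cite{CG} and \cite{CD2}.

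Our proof works directly with the bundle $W$ that is to become the $(1,0)$ tangent bundle of $Q$. The derivative of any such bundle, taken modulo the bundle itself, is a flat complex bilinear form. An algebraic lemma, applied to $T^{1,0}M$, produces $W$. The new step is to apply the same lemma once more, to $W$ and in both variables, after which the ruling comes from counting dimensions. No normal forms, foliations or reduction of codimension are needed, and the minimal and non-minimal cases share one construction.

The individual tools are known. The description of the K\"ahler condition by horizontality of the complex Gauss map can be found in \cite{BEFT}. The algebraic lemma is proved by Moore's method of regular elements \cite{Moore}, along the lines of \cite{dCD}, \cite{CG} and \cite{CCD}; compare also Lemma~1 of \cite{YZ}, which treats symmetric forms. The extension is a ruled one, as in \cite{DG}, \cite{YZ} and \cite{CD1}. The idea of taking the ruling from the kernel of a flat form, defined on the sum of the tangent bundle and a normal subbundle, is that of Dajczer and Florit \cite{DF}, and was brought to the K\"ahler setting in \cite{CG}. We prove below everything that we use from these sources.

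\section{Preliminaries}

In this section we fix notation and associate a flat bilinear form with certain subbundles of the trivial bundle. To {\em shrink} $M$ means to replace it by a nonempty connected open subset. By shrinking, we can make the kernel and the image of any smooth bundle map into subbundles.

We extend the inner product of $\R^m$ to a complex {\em bilinear} form $\langle\,,\rangle$ on $\C^m$, and $\perp$ always refers to this form or to one induced by it. A subspace $P$ is {\em isotropic} if $P\subseteq P^\perp$, and {\em nondegenerate} if $P\cap P^\perp=0$. An isotropic subspace $P$ of $\C^m$ satisfies $P\cap\overline P=0$, since $\langle X,\overline X\rangle>0$ for $X\neq0$.

Let $A$, $B$, $N$ be finite dimensional complex vector spaces, with a symmetric bilinear form on $N$. A bilinear map $\beta:A\times B\to N$ is {\em flat} if
\begin{equation}\label{flat}
\langle\beta(u,X),\beta(v,Y)\rangle=\langle\beta(v,X),\beta(u,Y)\rangle
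\end{equation}
for all $u,v\in A$ and $X,Y\in B$. Its {\em left kernel} is $\{u:\beta(u,B)=0\}$ and its {\em right kernel} is $\{X:\beta(A,X)=0\}$.

We regard the complexified tangent bundle $T_\C$ of a submanifold $M$ of $\R^m$ as a subbundle of $M\times\C^m$. We write $\D$ for the ordinary derivative of $\C^m$-valued functions, so that
\begin{equation}\label{comm}
\D_u\D_v-\D_v\D_u=\D_{[u,v]}
\end{equation}
for complex vector fields $u$ and $v$.

\begin{defn}
A complex subbundle $W$ of $M\times\C^m$ is {\em horizontal} if
\[
\langle X,Y\rangle=0\qquad\text{and}\qquad\langle\D_uX,Y\rangle=0
\]
for all local sections $X,Y$ of $W$ and all $u\in T_\C$. It suffices to check this on a local frame of $W$.
\end{defn}

\begin{lemma}\label{kahler}
Let $Q$ be a submanifold of $\R^m$ whose complexified tangent bundle is $W\oplus\overline W$, with $W$ isotropic. Then $W$ is the $(1,0)$ tangent bundle of a K\"ahler structure for the induced metric if and only if $W$ is horizontal.
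\end{lemma}

\begin{proof}
Since $W$ is isotropic, it is the $\sqrt{-1}$-eigenbundle of an orthogonal almost complex structure $J$. This structure is K\"ahler exactly when it is parallel, that is, when the Levi-Civita connection $\nabla$ preserves $W$. As $W$ is its own orthogonal space in $W\oplus\overline W$, the condition is $\langle\nabla_uX,Y\rangle=0$ for all sections $X,Y$ of $W$. Finally, $\langle\nabla_uX,Y\rangle=\langle\D_uX,Y\rangle$.
\end{proof}

Let $W$ be a horizontal bundle over $M$. The quotient $W^\perp/W$ has rank $m-2\operatorname{rank}W$ and inherits a nondegenerate symmetric form. Differentiation defines a tensor
\[
\beta_W:T_\C\times W\to W^\perp/W,\qquad \beta_W(u,X)=\D_uX \bmod W .
\]
At each point we denote its left kernel by $\Delta_W\subseteq T_\C$, its right kernel by $K_W\subseteq W$, and the span of its values by $\cS_W$.

\begin{lemma}\label{basic}
Let $W$ be a horizontal bundle.
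\begin{enumerate}
\item[(a)] The form $\beta_W$ is flat at every point.
\item[(b)] If $\cS_W$ is degenerate at every point, then after shrinking $M$, the bundle $W$ lies in a horizontal bundle whose rank is larger by one.
\item[(c)] If $X$ is a smooth section of $K_W$ and $u\in\Delta_W$, then $\D_uX\in K_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For sections $X,Y$ of $W$, horizontality and \eqref{comm} give
\begin{align*}
0&=u\langle\D_vX,Y\rangle-v\langle\D_uX,Y\rangle-\langle\D_{[u,v]}X,Y\rangle\\
&=\langle\D_vX,\D_uY\rangle-\langle\D_uX,\D_vY\rangle .
\end{align*}

(b) Shrink $M$ so that $\cS_W\cap\cS_W^\perp$ is a subbundle with a nowhere vanishing section, and lift that section to a section $\xi$ of $W^\perp$. For every section $X$ of $W$ we have
\[
\langle X,\xi\rangle=\langle\xi,\xi\rangle=\langle\D_uX,\xi\rangle=0 .
\]
Differentiating the first two products gives $\langle\D_u\xi,X\rangle=\langle\D_u\xi,\xi\rangle=0$. So $W\oplus\C\xi$ is horizontal.

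(c) For any vector fields $u$ and $v$, the derivatives $\D_uX$, $\D_vX$ and $\D_{[u,v]}X$ are sections of $W$. Reducing \eqref{comm} modulo $W$, we get
\[
\beta_W(v,\D_uX)=\beta_W(u,\D_vX).
\]
At a point where $u\in\Delta_W$, the right side vanishes for all $v$.
\end{proof}

Now let $f:M^n\to\R^{2n+p}$ be a real K\"ahler submanifold. By Lemma \ref{kahler}, the bundle $V=T^{1,0}M$ is horizontal. The quotient $V^\perp/V$ is the complexified normal bundle, and $\beta_V(u,X)=\alpha(u,X)$. For a real tangent vector $v$, the vector $v-\sqrt{-1}Jv$ lies in $K_V$ if and only if both $v$ and $Jv$ lie in $\Delta$. Hence
\begin{equation}\label{rank}
r=n-\dim K_V .
\end{equation}
We also recall the fact, due to Dajczer and Rodr\'{\i}guez \cite{DR}, that
\begin{equation}\label{minimal}
f\text{ is minimal if and only if }\alpha(\overline V,V)=0 .
\end{equation}
Indeed, for a unitary frame $\{e_i\}$ of $V$, the flatness of $\beta_V$ gives
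\[
\Big|\sum_i\alpha(\overline{e_i},e_i)\Big|^2=\sum_{i,j}|\alpha(\overline{e_i},e_j)|^2 ,
\]
and the vector on the left is a positive multiple of the mean curvature vector.

\section{The Algebraic Lemma}

The following lemma assumes no symmetry of $\beta$. This is what allows us to apply it to both $\beta_V$ and $\beta_W$, and in either variable.

\begin{alglem}
Let $\beta:A\times B\to N$ be a flat complex bilinear map, with $\dim N=p\leq4$. If the span of the values of $\beta$ is nondegenerate, then the left kernel and the right kernel of $\beta$ both have codimension at most $p$.
\end{alglem}

\begin{proof}
Condition \eqref{flat} is unchanged when the roles of $A$ and $B$ are exchanged, so it is enough to treat the right kernel. We may assume that $\beta\neq0$ and, replacing $N$ by the span of the values, that these span $N$. Write $\phi_u=\beta(u,\cdot):B\to N$.

For fixed $X,Y\in B$, the form $(u,v)\mapsto\langle\phi_uX,\phi_vY\rangle$ is symmetric by \eqref{flat}. If $\phi_u(B)$ were isotropic for every $u$, all these forms would vanish on the diagonal, hence identically, and $N$ would be isotropic. So the open set of those $u$ for which $\phi_u(B)$ is not isotropic is nonempty. Choose $u$ in this set so that the rank of $\phi_u$ is as large as possible, and put
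\[
P=\phi_u(B),\qquad R=P\cap P^\perp,\qquad B_0=\ker\phi_u .
\]
Since $R\subsetneq P$ and $R\subseteq P^\perp$, we have
\begin{equation}\label{dims}
2\dim R<\dim P+\dim R\leq p\leq 4 .
\end{equation}
In particular $\dim R\leq1$. We claim that
\begin{equation}\label{moore}
\beta(A,B_0)\subseteq R .
\end{equation}
Let $v\in A$ and $X\in B_0$. For all $Y\in B$ we have $\langle\phi_vX,\phi_uY\rangle=\langle\phi_uX,\phi_vY\rangle=0$, so $\phi_vX\in P^\perp$. Suppose that $\phi_vX\notin P$, and let $\phi_uY_1,\dots,\phi_uY_k$ be a basis of $P$. For small $t\neq0$, the vectors
\[
\phi_{u+tv}Y_1,\ \dots,\ \phi_{u+tv}Y_k,\ \ \phi_{u+tv}(X/t)=\phi_vX
\]
are then independent, contrary to the choice of $u$. This proves \eqref{moore}.

If $R=0$, then $B_0$ is the right kernel, and its codimension is $\dim P\leq p$. Otherwise $R=\C\xi$ with $\xi\neq0$. By nondegeneracy there are $v$ and $Y$ with $\langle\xi,\phi_vY\rangle\neq0$. By \eqref{moore}, the space $B_1=B_0\cap\ker\phi_v$ has codimension at most one in $B_0$. For $X\in B_1$ and any $w\in A$, the vector $\phi_wX$ is a multiple of $\xi$, and
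\[
\langle\phi_wX,\phi_vY\rangle=\langle\phi_vX,\phi_wY\rangle=0 .
\]
Hence $\phi_wX=0$. Thus the right kernel contains $B_1$, whose codimension in $B$ is at most $\dim P+1\leq p$ by \eqref{dims}.
\end{proof}

\section{The Extension Theorem}

The next result holds in any codimension. It constructs the extension and settles its minimality at the same time.

\begin{theorem}\label{ext}
Let $f:M^n\to\R^m$ be a real K\"ahler submanifold, and let $W\supset V$ be a horizontal bundle of rank $n+1$. Suppose that $K_W$ is a subbundle, and that $K_W\not\subseteq V$ at a point $x_0$. Then $f$ has a K\"ahler extension over a neighborhood of $x_0$, which is minimal if $f$ is minimal.
\end{theorem}

\begin{proof}
Choose $\zeta_0\in K_W(x_0)$ outside $V(x_0)$, and a fixed complex subspace $C\subseteq\C^m$ complementary to $K_W(x_0)$. On a small neighborhood $U$ of $x_0$, the space $C$ remains complementary to $K_W$. So there is a unique smooth section $\zeta$ of $K_W$ over $U$ with $\zeta-\zeta_0\in C$. For $U$ small enough we have $W=V\oplus\C\zeta$. Define
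\[
h:Q=U\times\{t\in\C:|t|<\varepsilon\}\to\R^m,\qquad h(x,t)=f(x)+t\,\zeta(x)+\overline{t\,\zeta(x)} .
\]
All derivatives of $\zeta$ lie in $W$, because $\zeta$ is a section of $K_W$. Therefore the complexified differential of $h$ at $(x,t)$ takes values in $W(x)\oplus\overline{W(x)}$. At $t=0$ its image is $V+\overline V+\C\zeta+\C\overline\zeta$, which is all of this $(2n+2)$-dimensional space. So for small $U$ and $\varepsilon$, the map $h$ is an embedding with complexified tangent space $W(x)\oplus\overline{W(x)}$ at $(x,t)$.

The pullback of $W$ to $Q$ is horizontal, as one sees on a frame independent of $t$. By Lemma \ref{kahler}, it is the $(1,0)$ tangent bundle of a K\"ahler structure on $Q$. The embedding $\sigma(x)=(x,0)$ is holomorphic since $V\subset W$, and $f|_U=h\circ\sigma$.

Now assume that $f$ is minimal. By \eqref{minimal}, differentiation in the directions of $\overline V$ preserves $V$, so $\beta_W(\overline V,V)=0$. Since $W=V\oplus\C\zeta$ with $\zeta\in K_W$, it follows that $\overline V\subseteq\Delta_W$. Lemma \ref{basic}(c) then gives
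\[
\D_u\zeta\in K_W\cap C=0\qquad\text{for all }u\in\overline V .
\]
That is, $\zeta$ is a holomorphic map into $\C^m$. Let $z_1,\dots,z_n$ be local holomorphic coordinates on $M$. The maps $\partial f/\partial z_j$ are holomorphic too, because $\nabla_{\partial/\partial\overline z_k}\partial/\partial z_j=0$ on a K\"ahler manifold and $\alpha(\overline V,V)=0$. Hence
\[
\frac{\partial h}{\partial z_j}=\frac{\partial f}{\partial z_j}+t\,\frac{\partial\zeta}{\partial z_j},\qquad\frac{\partial h}{\partial t}=\zeta
\]
lie in $W$ and are holomorphic in $(z,t)$. The first property says that $(z,t)$ are holomorphic coordinates on $Q$, and the second says that $\partial\overline\partial h=0$. So the $(1,1)$ part of the second fundamental form of $h$ vanishes, and $h$ is minimal.
\end{proof}

\section{The Proof of the Main Theorem}

It suffices to show that after shrinking $M$, the submanifold has a K\"ahler extension, minimal if $f$ is minimal. For this statement can then be applied inside every nonempty open subset of $M$. So a maximal family of pairwise disjoint connected open sets carrying such extensions has dense union, and the members of the family are the components of that union.

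The bundle $V^\perp/V$ has rank $4$, while by \eqref{rank} the right kernel of $\beta_V$ has codimension $r>4$. By Lemma \ref{basic}(a) and the Algebraic Lemma, $\cS_V$ is degenerate at every point. After shrinking $M$, Lemma \ref{basic}(b) gives a horizontal bundle $W\supset V$ of rank $n+1$. Note that $W^\perp/W$ has rank $2$. Shrinking again, we may assume that $K_W$ is a subbundle, and that $\cS_W$ is either degenerate everywhere or nondegenerate everywhere.

\medskip

\noindent{\bf Case 1: $\cS_W$ is degenerate.} Lemma \ref{basic}(b) gives a horizontal bundle $W'\supset V$ of rank $n+2$. Then $W'^\perp=W'$, so differentiation preserves $W'$, and $W'$ is a constant subspace of $\C^{2n+4}$. It is the $(1,0)$ space of an isometric identification $\R^{2n+4}\cong\C^{n+2}$, under which $f$ is holomorphic because $V\subset W'$. Take a point $x_0$ and a vector $e\in\C^{n+2}$ not tangent to $M$ at $x_0$. Near $(x_0,0)$, the map $h(x,t)=f(x)+te$ embeds a complex hypersurface of $\C^{n+2}$. This is a minimal K\"ahler extension of $f$.

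\medskip

\noindent{\bf Case 2: $\cS_W$ is nondegenerate.} The Algebraic Lemma, now applied to $\beta_W$ with $p=2$, gives
\begin{equation}\label{two}
\dim K_W\geq n-1,\qquad\dim(T_\C/\Delta_W)\leq2 .
\end{equation}
By Theorem \ref{ext}, we only need a point at which $K_W\not\subseteq V$. Suppose instead that $K_W\subseteq V$ everywhere, and let $X$ be a section of $K_W$. Then $\D_uX\in W$ for every $u$, and by Lemma \ref{basic}(c), $\D_uX\in K_W\subseteq V$ for $u\in\Delta_W$. So at each point, $X\mapsto\beta_V(\cdot,X)$ is a linear map
\[
K_W\longrightarrow\operatorname{Hom}(T_\C/\Delta_W,\ W/V),
\]
whose kernel lies in $K_V$. Since $W/V$ is a line, the target has dimension at most $2$ by \eqref{two}. Hence $\dim K_V\geq(n-1)-2$, and $r\leq3$ by \eqref{rank}. This contradicts $r>4$ and completes the proof of the Main Theorem. \qed

\medskip

We close by noting that the same argument recovers the results of \cite{D} and \cite{DG}. If $p=2$ or $3$ and $r>p$, the bundle $W$ is obtained exactly as above. For $p=2$ it is constant, so $f$ is locally holomorphic. For $p=3$ the quotient $W^\perp/W$ is a nondegenerate line bundle, so only Case~2 occurs, and it yields an extension to a real K\"ahler hypersurface.

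\end{document}
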